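\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\dv}{div}

\title{Singularities of Divisors on Cyclotomic Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{$2020$ Mathematics Subject Classification}.
14E08, 14M25, 14B05, 20C10.}
\footnotetext{\textit{Keywords and phrases}. Algebraic torus,
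rationality problem, log canonical threshold, cylinder, cyclotomic
polytope.}}

\begin{abstract}
\noindent Let $L/k$ be a cyclic extension of degree $n$ in
characteristic zero, and let $T_n$ be the associated torus of
dimension $\varphi(n)$. It is stably rational, and it is known to be
rational when $n$ has at most two prime divisors. Voskresenskii's
conjecture predicts that it is always rational. We do not decide this
conjecture. We prove a sharp bound for the singularities of divisors
on $T_n$, which fails for the rational tori $T_{pq}$ and which gives a
logarithmic form of a negative answer. Theorem. Suppose that $6\mid n$
and that $n$ has at least four prime divisors, e.g.\ $n=210$. Then the
toric Fano model of $T_n$ defined by the $n$-th roots of unity has
global log canonical threshold one over $k$, and no toric model of
$T_n$ contains an open $k$-subvariety of the form $\A^1\times Y$.
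\end{abstract}

%------------------------------------S1
\section{Introduction}

Voskresenskii conjectured that a stably rational algebraic torus is
rational; see \cite{Vo}, and \cite{FHY,Le} for recent accounts. The
basic case with a cyclic splitting field is the cyclotomic torus
$T_n$, whose parametrizations are used in the cryptosystems of Rubin
and Silverberg \cite{RS}. By a theorem of Klyachko \cite{Kl}, $T_n$ is
rational if $n$ has at most two prime divisors. For the other values
of $n$ one has parametrizations of $T_n\times\A^m$ \cite{DGP}, but we
know of no earlier obstruction to parametrizing $T_n$ itself. We give
such an obstruction here. It falls short of proving that $T_n$ is not
rational, and the remark at the end of Section 6 says what is missing.

We first fix the objects. Let $k$ be a field of characteristic zero. A
$k$-variety is rational if it is $k$-birational to a projective space.
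It is stably rational if its product with some affine space is
rational, and ruled if it is $k$-birational to some $\PP^1\times Y$. A
cylinder in a $k$-variety is a non-empty open subset which is
$k$-isomorphic to some $\A^1\times Y$. A toric model of a $k$-torus
$T$ is a normal $k$-variety which contains $T$ as a dense open subset
and to which the translation action of $T$ extends.

\begin{defn}\label{d1.1}
Let $L/k$ be a cyclic extension of degree $n$ with group
$\pi=\langle\sigma\rangle$. Let $\zeta$ be a primitive $n$-th root of
unity. Make $N=\Z[\zeta]$ a $\pi$-lattice by letting $\sigma$ act as
multiplication by $\zeta$, and put $M=\Hom(N,\Z)$. The cyclotomic
torus $T_n$ is the $k$-torus with character lattice $M$. Thus
$k[T_n]=L[M]^\pi$, and $T_n$ has dimension $d=\varphi(n)$.
\end{defn}

The different of $\Z[\zeta]$ is principal, so
$M\simeq\Z\pi/\langle\Phi_n(\sigma)\rangle$. The flabby class of this
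lattice vanishes by M\"obius inversion (see \cite[Section 5, Case 1,
Step 1]{EK}). Hence $T_n$ is stably rational.

\begin{defn}\label{d1.2}
A place of $T_n$ is a prime divisor $E$ on a normal variety birational
to $T_{n,\bar k}$. We identify it with its valuation and write $E(f)$
for the order of a function $f$ along $E$. If $\Omega$ is a non-zero
invariant $d$-form on $T_{n,\bar k}$, define
\[
A(E)=1+\operatorname{ord}_E(\Omega).
\]
A place is called interior if it is a prime divisor of $T_{n,\bar k}$;
then $A(E)=1$. It is called toric if there is a primitive $v\in N$
such that $E(\sum\alpha_mx^m)=\min\{\langle
m,v\rangle:\alpha_m\ne0\}$; then $A(E)=0$. All other places are called
exceptional.

For a non-constant $f=\sum\alpha_mx^m\in k[T_n]$, define
\[
c(f)=\min_{0\ne v\in N}\ \max\{\langle m,v\rangle:\alpha_m\ne0\}.
\]
This is a positive integer, because every non-zero $\pi$-orbit in $M$
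spans $M_\Q$ and has sum zero (we assume $n>1$ throughout).
\end{defn}

\begin{theorem}\label{t1.3}
Suppose that $6\mid n$ and that $n$ has at least four distinct prime
divisors. Then
\begin{equation}\label{e1}
E(f)\le c(f)\,A(E)
\end{equation}
for every non-constant $f\in k[T_n]$ and every place $E$ of $T_n$.
Equality occurs for some $f$ and some $E$.
\end{theorem}

\begin{theorem}\label{t1.4}
Let $n$ be as in Theorem \ref{t1.3}.
\begin{enumerate}
\item[{\rm (1)}] If $\PP^1\times Y\dashrightarrow T_n$ is a
$k$-birational map with $Y$ smooth, then the exceptional places lying
on $\PP^1\times Y$ meet a general curve $\PP^1\times\{y\}$ in at least
two points.
\item[{\rm (2)}] No toric model of $T_n$ contains a cylinder. In
particular, none contains $\A^d_k$ as an open subset.
\item[{\rm (3)}] If $\PP^d\dashrightarrow T_n$ is a $k$-birational
map, then the hypersurfaces of $\PP^d$ which are exceptional places
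have total degree at least $d$.
\end{enumerate}
\end{theorem}

Some hypothesis on $n$ is needed. For a prime $p$, the space
$\PP^{p-1}$ is a toric model of $T_p$. For two distinct primes $p,q$,
the inequality \eqref{e1} fails on $T_{pq}$; see Proposition
\ref{p6.2}.

Several ideas in the proofs are borrowed. Bounding singularities by
Nadel vanishing and a count of sections goes back to Koll\'ar's
theorem on theta divisors \cite[Theorem 17.13]{Ko}. For the relation
between lattice points and local positivity on toric varieties, see
Ambro and Ito \cite{AI}. The subvarieties in Section 4 are analogues
of Brion's multiplicity-free subvarieties \cite{Br}. The use of log
canonical thresholds to exclude cylinders comes from \cite{KPZ,CPW}.
The new step is Theorem \ref{t4.2}, and its role is described at the
start of Section 5.

Section 2 collects what we need about log canonical centres. Section 3
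contains a lattice point bound for isolated singular points, and
produces a translate of the polytope of $T_n$ with no interior lattice
point. In Section 4 we show that a multiplicity-free subvariety with a
symmetry of order six is a translate of a subtorus. Theorem \ref{t1.3}
is proved in Section 5. In the last section we deduce Theorem
\ref{t1.4} and examine the tori $T_{pq}$.

\bigskip
Terminology and notations. We write $K=\bar k$ and $\Gamma=\Gal(K/k)$.
The group $\Gamma$ acts on $K[M]$ by $\gamma(\alpha
x^m)=\gamma(\alpha)x^{\gamma m}$, where it acts on $M$ through $\pi$.
The Newton polytope $\Delta(g)$ of a non-zero Laurent polynomial $g$
is the convex hull of its exponents. The group of $r$-th roots of
unity is denoted by $\mu_r$. When $n$ is even, we put
\[
P=\{u\in M_\R:|\langle u,\zeta^i\rangle|\le1\mbox{ for all }i\},
\]
and $P^\circ$ is the interior of $P$. Standard facts on toric
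varieties may be found in \cite{CLS}.

%------------------------------------S2
\section{Preliminaries}

In this section all varieties are defined over $K$.

\begin{defn}\label{d2.1}
Let $X$ be a normal variety such that $K_X$ is $\Q$-Cartier, and let
$B$ be an effective $\Q$-Cartier $\Q$-divisor. For a prime divisor $E$
over $X$, denote by $a(E,B)$ the log discrepancy of $(X,B)$ along $E$.
The pair is log canonical (resp.\ klt) if $a(E,B)\ge0$ (resp.\ $>0$)
for all $E$. The closed set $\Nklt(X,B)$ is the union of the centres
on $X$ of the divisors $E$ with $a(E,B)\le0$. If $(X,B)$ is log
canonical, these centres are called its lc centres.
\end{defn}

When $X$ is smooth, $\Nklt(X,B)$ is the zero set of the multiplier
ideal $\mathcal{J}(B)$.

\begin{theorem}\label{t2.2}
Let $X$ and $B$ be as in Definition \ref{d2.1}.

{\rm (1) (Nadel; \cite[Theorem 9.4.8]{La})} If $X$ is smooth and
projective and $G$ is an integral divisor with $G-B$ nef and big, then
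$H^1(X,\mathcal{O}_X(K_X+G)\otimes\mathcal{J}(B))=0$.

{\rm (2) (\cite[Theorem 9.5.35]{La})} If $X\to Y$ is a surjective
morphism of smooth varieties and $F$ is a general fibre, then
$\Nklt(F,B|_F)=F\cap\Nklt(X,B)$.

{\rm (3) (Koll\'ar, Shokurov; \cite[Theorem 5.48]{KM})} If $X$ is
projective and $-(K_X+B)$ is ample, then $\Nklt(X,B)$ is connected.

{\rm (4) (Kawamata \cite[Proposition 1.5]{Ka})} If $(X,0)$ is klt and
$(X,B)$ is log canonical, then every irreducible component of the
intersection of two lc centres is an lc centre.
\end{theorem}

The next lemma is a version of the usual perturbation argument.

\begin{lemma}\label{l2.3}
Let $X$ be a projective variety such that $(X,0)$ is klt and $-K_X$ is
ample. Suppose that $B\sim_\Q-\lambda K_X$ with $\lambda<1$, and that
$(X,B)$ is log canonical but not klt.

{\rm (1)} If $W$ is a non-empty union of lc centres of $(X,B)$, there
is an effective $B'\sim_\Q-\lambda'K_X$ with $\lambda'<1$ and
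$\Nklt(X,B')=W$.

{\rm (2)} There is an lc centre of $(X,B)$ which is contained in all
the others.
\end{lemma}

\begin{proof}
(1) Let $I$ be the ideal sheaf of $W$. Choose $m>0$ such that $mK_X$
is Cartier and $I\otimes\mathcal{O}_X(-mK_X)$ is globally generated.
Let $H$ be the divisor of a general section of this sheaf. For
rational numbers $0<\epsilon\ll\delta<(1-\lambda)/m$, define
\[
B'=(1-\epsilon)B+\delta H,\qquad
\lambda'=(1-\epsilon)\lambda+\delta m<1 .
\]
Take a common log resolution of $(X,B)$ and $I$. By Bertini's Theorem,
the moving part $H'$ of the pull-back of $H$ is smooth and has simple
normal crossings with the other divisors involved. Its coefficient in
the pull-back of $B'$ is $\delta<1$. Every prime divisor $E$ on the
resolution which is not a component of $H'$ satisfies
\[
a(E,B')=(1-\epsilon)\,a(E,B)+\epsilon\,a(E,0)-\delta\,E(I).
\]
This number is positive if the centre of $E$ is not contained in $W$.
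It is negative if $a(E,B)=0$ and the centre of $E$ is contained in
$W$, because $\epsilon\ll\delta$. Hence $\Nklt(X,B')=W$.

(2) By (1) and Theorem \ref{t2.2} (3), any two lc centres meet. By
Theorem \ref{t2.2} (4), an lc centre of minimal dimension is therefore
contained in every lc centre.
\end{proof}

%------------------------------------S3
\section{Lattice points}

\begin{lemma}\label{l3.1}
Let $S$ be a torus over $K$ with character lattice $M_S$. Let $0\ne
g\in K[M_S]$, and let $t>0$ be a rational number. Suppose that
$\Nklt(S,t\dv(g))$ has $r$ isolated points. If $U\subset(M_S)_\R$ is
an open set containing $t\Delta(g)$, then
\[
\#\bigl((U+u)\cap M_S\bigr)\ge r\quad\mbox{for every }u\in(M_S)_\R .
\]
\end{lemma}

\begin{proof}
Choose a small full-dimensional rational polytope $Q$ near $u$ such
that $R=t\Delta(g)+Q$ is contained in $U+u$. Let $Y$ be a smooth
projective toric variety whose fan refines the normal fan of $R$.
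Denote its boundary divisors by $D_\rho$ and the corresponding
primitive vectors by $v_\rho$. For a rational polytope $C$, write
\[
D_C=-\sum_\rho\Bigl(\min_{w\in C}\langle w,v_\rho\rangle\Bigr)D_\rho .
\]
Then $D_R=tD_{\Delta(g)}+D_Q$, and $D_Q$ is nef and big.

Let $H$ be the closure in $Y$ of the divisor of $g$ on $S$. Then
$H\sim D_{\Delta(g)}$. Put $G=\lceil D_R\rceil$ and $B=tH+G-D_R$. The
divisor $B$ is effective, and $G-B\sim_\Q D_Q$. By Theorem \ref{t2.2}
(1), the map
\[
H^0(Y,\mathcal{O}_Y(K_Y+G))\to
H^0\bigl(Y,\mathcal{O}_Y(K_Y+G)\otimes\mathcal{O}_Y/\mathcal{J}(B)\bigr)
\]
is surjective. Since $B|_S=t\dv(g)$, the target has dimension at least
$r$. The source has as a basis the monomials $x^m$ with $m$ an
interior lattice point of $R$.
\end{proof}

It is essential that $u$ may be any real vector in Lemma \ref{l3.1}.
The following lemma is the only place where we use that $n$ has four
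prime divisors. The array in its proof is the well-known half-integral
vertex of the polytope of tristochastic arrays; see \cite{LL}.

\begin{lemma}\label{l3.2}
If $n$ is even and has at least three distinct odd prime divisors,
then there is $u\in M_\R$ such that $(P^\circ+u)\cap M=\emptyset$.
\end{lemma}

\begin{proof}
Step 1. A line in a three-dimensional array is the set of entries
obtained by fixing two of the three indices. Let $\alpha$ be the
$3\times3\times3$ array with layers
\[
\begin{pmatrix}1&0&0\\0&\frac12&\frac12\\[2pt]0&\frac12&\frac12\end{pmatrix},
\qquad
\begin{pmatrix}0&\frac12&\frac12\\[2pt]\frac12&\frac12&0\\[2pt]\frac12&0&\frac12\end{pmatrix},
\qquad
\begin{pmatrix}0&\frac12&\frac12\\[2pt]\frac12&0&\frac12\\[2pt]\frac12&\frac12&0\end{pmatrix}.
\]
All its line sums are $1$. We claim that there is no integral array
$\beta$ with all line sums $1$ such that $|\beta-\alpha|<1$ in every
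entry.

Indeed, such a $\beta$ has entries $0$ and $1$, and it vanishes
wherever $\alpha$ does. Its layers are permutation matrices with
disjoint supports. The support of the second layer is
\[
\{(1,2),(2,1),(3,3)\}\quad\mbox{or}\quad\{(1,3),(2,2),(3,1)\},
\]
and the support of the third layer is
\[
\{(1,2),(2,3),(3,1)\}\quad\mbox{or}\quad\{(1,3),(2,1),(3,2)\}.
\]
Each of the first two sets meets each of the last two. This proves the
claim.

\medskip
Step 2. Let $p_1,p_2,p_3$ be distinct odd prime divisors of $n$, and
put $r=p_1p_2p_3$. The subring $\Z[\mu_r]$ of $N$ is the tensor
product of the rings $\Z[\mu_{p_i}]$. Hence the homomorphisms
$\Z[\mu_r]\to\R$ correspond, by restriction to
$\mu_r=\mu_{p_1}\times\mu_{p_2}\times\mu_{p_3}$, to the real
$p_1\times p_2\times p_3$ arrays with all line sums zero.

Let $\beta_0$ be the $3\times3\times3$ array whose $(i,j,l)$-entry is
$1$ if $3\mid i+j+l$, and $0$ otherwise. Extend $\alpha-\beta_0$ by
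zero to a $p_1\times p_2\times p_3$ array. This defines a homomorphism
$\Z[\mu_r]\to\R$, which we extend to an element $u\in M_\R$.

Suppose that $m\in(P^\circ+u)\cap M$. Then $|\langle
m-u,\xi\rangle|<1$ for all $\xi\in\mu_r$. The array of $m$ is
integral, so it vanishes outside the $3\times3\times3$ block. Adding
$\beta_0$ to this block gives an array $\beta$ of the kind excluded in
Step 1.
\end{proof}

%------------------------------------S4
\section{A linearity theorem}

In this section we assume only that $6\mid n$. Write $T=T_{n,K}$,
$\omega=\zeta^{n/3}$ and $\Lambda=\{0,1,\ldots,d/2-1\}$.

\begin{defn}\label{d4.1}
We have $N=\bigoplus_{a\in\Lambda}\Z[\omega]\zeta^a$. For
$a\in\Lambda$ and $j\in\Z/3\Z$, let $m_{a,j}\in M$ be the homomorphism
which takes the values $0,1,-1$ at
$\omega^j\zeta^a,\omega^{j+1}\zeta^a,\omega^{j+2}\zeta^a$ and vanishes
on the other summands. Put $x_{a,j}=x^{m_{a,j}}$, and let
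$\mathcal{X}$ be the family of all the characters $x_{a,j}$. Then
\[
x_{a,0}\,x_{a,1}\,x_{a,2}=1,
\]
and by choosing any two values of $j$ for each $a$ we get a basis of
the character group.

An irreducible closed subvariety $Z\subset T$ is called
multiplicity-free if every subfamily of $\mathcal{X}$ which restricts
to a transcendence basis of $K(Z)$ over $K$ generates the field $K(Z)$
over $K$.
\end{defn}

\begin{theorem}\label{t4.2}
If $Z\subset T$ is multiplicity-free and $\Gamma$-stable, then $Z$ is
a translate of a subtorus. Consequently, $Z$ is a point or $Z=T$.
\end{theorem}

The proof rests on the following fact about the projective line.

\begin{lemma}\label{l4.3}
Let $F_0\subset F_1$ be fields. Let $x,y,z\in F_1$ be transcendental
over $F_0$, with $xyz=1$ and $F_1=F_0(x)=F_0(y)=F_0(z)$. Then no
automorphism $\iota$ of $F_1$ with $\iota(F_0)=F_0$ inverts each of
$x,y,z$.
\end{lemma}

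\begin{proof}
On the projective line with function field $F_1/F_0$, each of $x,y,z$
has exactly one zero and one pole, and both are simple. Since $xyz=1$,
the zero of $x$ is a pole of $y$ or of $z$, say of $y$. If $\iota$
exists, it permutes the closed points of the line, and we find that
the pole of $x$ is the zero of $y$. Then $xy$ has trivial divisor, so
$z\in F_0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.2}]
Step 1. Put $F=K(Z)$, and regard the $x_{a,j}$ as elements of $F$. We
claim that every subfield generated over $K$ by a subfamily
$\mathcal{Y}$ of $\mathcal{X}$ is algebraically closed in $F$.

Choose a maximal algebraically independent subfamily $\mathcal{Y}_0$
of $\mathcal{Y}$, and extend it to a transcendence basis
$\mathcal{Y}_1\subset\mathcal{X}$ of $F$. By assumption,
$F=K(\mathcal{Y}_1)$ is purely transcendental over $K(\mathcal{Y}_0)$.
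Thus $K(\mathcal{Y}_0)$ is algebraically closed in $F$, and so it is
equal to $K(\mathcal{Y})$.

Choose $\rho,\iota\in\Gamma$ which act on $N$ as multiplication by
$\omega$ and by $-1$ respectively. They induce automorphisms of $F$
preserving $K$. For each $a$, the automorphism $\rho$ permutes
$x_{a,0},x_{a,1},x_{a,2}$ cyclically, and $\iota$ inverts each of
them. For $I\subset\Lambda$, define
\[
F_I=K(x_{a,j}:a\in I,\ j\in\Z/3\Z).
\]
This field is stable under $\rho$ and $\iota$.

\medskip
Step 2. We show that, for $a\notin I$, the transcendence degree of
$F_{I\cup\{a\}}$ over $F_I$ is $0$ or $2$.

Suppose that it is $1$. Then one of the $x_{a,j}$ is transcendental
over $F_I$. Applying $\rho$, we see that all three are. By Step 1,
$F_{I\cup\{a\}}=F_I(x_{a,j})$ for each $j$. This contradicts Lemma
\ref{l4.3}.

Choose $I$ maximal such that $F_I$ has transcendence degree $2|I|$
over $K$. By what was just proved and by Step 1, $F=F_I$. Thus $F$ is
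the function field of the torus $\prod_{a\in I}S_a$, where
$S_a\simeq\Gm^2$ has coordinates $x_{a,0},x_{a,1}$.

\medskip
Step 3. Fix $a\in I$ and $b\notin I$, and put
$F'=F_{I\setminus\{a\}}$. We show that each $x_{b,j}$ is the product
of an element of $F'$ and a Laurent monomial in $x_{a,0},x_{a,1}$.

If the $x_{b,j}$ are algebraic over $F'$, they belong to $F'$ by Step
1. Otherwise, by Step 2, any two of them are algebraically independent
over $F'$. Assume that we are in the second case.

Fix $j$, and put $F_0=F'(x_{b,j})$. This field is stable under
$\iota$, and $F$ has transcendence degree $1$ over it. If all three
elements $x_{a,i}$ were transcendental over $F_0$, each would generate
$F$ over $F_0$ by Step 1, against Lemma \ref{l4.3}. Hence
$x_{a,i(j)}$ is algebraic over $F_0$ for some index $i(j)$. As
$x_{a,i(j)}$ is transcendental over $F'$, the element $x_{b,j}$ is
algebraic over $F'(x_{a,i(j)})$. By Step 1 we may write
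\[
x_{b,j}=\phi_j(x_{a,i(j)}),\qquad \phi_j\in F'(t).
\]
The three indices $i(j)$ are distinct, because any two of the
$x_{b,j}$ are algebraically independent over $F'$.

Now $\prod_j\phi_j(x_{a,i(j)})=1$. In the factorial ring
$F'[x_{a,0}^{\pm1},x_{a,1}^{\pm1}]$, a non-zero polynomial in
$x_{a,i}$ and a non-zero polynomial in $x_{a,i'}$ have no common prime
factor if $i\ne i'$. Therefore every $\phi_j(x_{a,i(j)})$ is a unit of
this ring, as claimed.

\medskip
Step 4. Let $b\notin I$. By Step 3, the divisor of $x_{b,j}$ on
$\prod_{a\in I}S_a$ is invariant under translation by each factor
$S_a$. So it is zero, and $x_{b,j}$ is a constant multiple of a
character of $\prod_{a\in I}S_a$. It follows that $Z$ is contained in
a translate of a subtorus $S$ of dimension $2|I|=\dim Z$. Hence $Z$ is
equal to this translate.

Since $S$ is the stabilizer of $Z$ in $T$, it is $\Gamma$-stable. Its
cocharacter lattice is then a saturated ideal of $N=\Z[\zeta]$, so it
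is $0$ or $N$.
\end{proof}

%------------------------------------S5
\section{Proof of Theorem \ref{t1.3}}

The idea is as follows. A counterexample to \eqref{e1} gives an
anticanonical $\Q$-divisor on a toric Fano model which is defined over
$k$ and is not log canonical. At its threshold there is a smallest lc
centre, and this centre is irreducible and $\Gamma$-stable. Lemma
\ref{l3.1}, applied to translates of subtori, shows that the centre is
multiplicity-free. By Theorem \ref{t4.2} it is a point. But Lemma
\ref{l3.1} and Lemma \ref{l3.2} do not allow a point.

\begin{defn}\label{d5.1}
Let $n$ be even. The $n$-th roots of unity lie on a sphere for the
form $\operatorname{Tr}(v\bar v)$ on $N_\R$, so they are exactly the
vertices of their convex hull. Let $X$ be the toric variety over $K$
whose fan consists of the cones over the proper faces of this
polytope. The group $\Gamma$ acts on $X$. Denote by $\partial$ the
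reduced boundary of $X$.
\end{defn}

The primitive generators of the rays of $X$ are the $\zeta^i$. We have
$K_X=\dv(\Omega)=-\partial$. The divisor $\partial$ is $\Q$-Cartier
and ample, its polytope is $P$, and $(X,0)$ is klt.

\begin{theorem}\label{t5.2}
Let $n$ be as in Theorem \ref{t1.3}. If $D\sim_\Q-K_X$ is an effective
$\Gamma$-stable $\Q$-divisor, then $(X,D)$ is log canonical.
\end{theorem}

\begin{proof}
Step 1. Suppose not. Then the log canonical threshold $\lambda$ of $D$
is a rational number with $0<\lambda<1$. Let $W$ be the smallest lc
centre of $(X,\lambda D)$, given by Lemma \ref{l2.3} (2). It is
irreducible, and it is $\Gamma$-stable because it is unique.

The generic point of $W$ lies in a single torus orbit, and the cone of
this orbit is $\pi$-stable. Since $\pi$ contains multiplication by
$-1$ and the cone is strictly convex, the cone is $\{0\}$. Thus
$Z=W\cap T$ is a non-empty, irreducible, $\Gamma$-stable, proper
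closed subvariety of $T=T_{n,K}$.

By Lemma \ref{l2.3} (1), there is an effective
$B'\sim_\Q\lambda'\partial$ with $\lambda'<1$ and $\Nklt(X,B')=W$.
Write $B'=\lambda'\partial+t\dv(g)$ with $t>0$ rational and $g\in
K(T)$. Since $B'$ is effective, $g$ is a Laurent polynomial and
\begin{equation}\label{e2}
t\Delta(g)\subset\lambda'P\subset P^\circ,\qquad
\Nklt(T,t\dv(g))=Z .
\end{equation}

\medskip
Step 2. We show that $Z$ is multiplicity-free.

Let $\mathcal{Y}\subset\mathcal{X}$ restrict to a transcendence basis
of $K(Z)$. For each $a$, it contains at most two of the characters
$x_{a,j}$. Hence it is part of a basis of the character group. It
defines a surjection $q:T\to\Gm^{|\mathcal{Y}|}$ whose kernel is a
subtorus $S$. The cocharacter lattice of $S$ is $\bigoplus_aN_a$,
where $N_a$ is $\Z[\omega]\zeta^a$, some $\Z\omega^j\zeta^a$, or $0$,
according as $\mathcal{Y}$ contains none, one or two of the $x_{a,j}$.
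So this lattice has a basis $v_1,\ldots,v_s$ consisting of $n$-th
roots of unity.

Let $r=[K(Z):K(\mathcal{Y})]$. A general fibre $yS$ of $q$ meets $Z$
in exactly $r$ points, because the characteristic is zero. Define the
Laurent polynomial $g_y$ on $S$ by $g_y(x)=g(yx)$. By \eqref{e2} and
Theorem \ref{t2.2} (2), the set $\Nklt(S,t\dv(g_y))$ consists of $r$
points.

The exponents of $g_y$ are restrictions of exponents of $g$. By
\eqref{e2}, the polytope $t\Delta(g_y)$ lies in the open cube
\[
\{w\in(M_S)_\R:|\langle w,v_i\rangle|<1\mbox{ for }1\le i\le s\}.
\]
This cube contains only one lattice point. Lemma \ref{l3.1}, with
$u=0$, gives $r=1$.

\medskip
Step 3. By Theorem \ref{t4.2}, $Z$ is a point. Apply Lemma \ref{l3.1}
to the whole torus $T$, with $U=P^\circ$. By \eqref{e2}, every
translate $P^\circ+u$ contains a point of $M$. This contradicts Lemma
\ref{l3.2}.
\end{proof}

The boundary $\partial$ is $\Gamma$-stable and has threshold one. Thus
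the infimum of the thresholds of the divisors $D$ in Theorem
\ref{t5.2}, which is the global log canonical threshold over $k$, is
exactly one.

\begin{proof}[Proof of Theorem \ref{t1.3}]
Step 1. Write $c=c(f)$. Assume first that $\Delta(f)\subset cP$. Then
$D=\partial+c^{-1}\dv(f)$ is an effective $\Gamma$-stable $\Q$-divisor
on $X$, and $K_X+D=c^{-1}\dv(f)$. Hence, for every place $E$,
\[
a(E,D)=1+\operatorname{ord}_E(\Omega)-c^{-1}E(f)=A(E)-c^{-1}E(f).
\]
This number is non-negative by Theorem \ref{t5.2}.

\medskip
Step 2. In general, let $v\in N$ attain the minimum in the definition
of $c(f)$. The set of exponents of $f$ is $\pi$-stable, so $|\langle
m,\zeta^iv\rangle|\le c$ for every exponent $m$ and every $i$.
Multiplication by $v$ on $N$ defines a $k$-isogeny $\psi:T_n\to T_n$,
and $\Delta(\psi^*f)\subset cP$. Also $c(\psi^*f)=c$, because
$vN\subset N$.

Let $E$ be a place. Choose a place $E'$ lying above it with respect to
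$\psi$, and let $e$ be the ramification index. Then
$E'(\psi^*f)=eE(f)$. The form $\psi^*\Omega$ is a non-zero constant
multiple of $\Omega$, so the ramification formula gives
$A(E')=eA(E)$. Thus \eqref{e1} for $(f,E)$ follows from Step 1 applied
to $(\psi^*f,E')$.

\medskip
Step 3. It remains to find a case of equality. Let $r$ be the product
of the primes dividing $n$. For each prime $p\mid n$, let
$m_p:\Z[\mu_p]\to\Z$ take the value $1$ at $1$, the value $-1$ at a
fixed primitive $p$-th root of unity, and the value $0$ at the other
elements of $\mu_p$. Take the tensor product of the $m_p$ on
$\Z[\mu_r]$, and extend it by zero to the other summands of
$N=\bigoplus_{0\le j<n/r}\zeta^j\Z[\mu_r]$. We get a non-zero element
$m\in M\cap P$.

The function $f=\sum_{\tau\in\pi}x^{\tau m}$ belongs to $k[T_n]$ and
has $c(f)=1$. It is not a monomial, so it vanishes along some interior
place $E$. Then $E(f)\ge1=c(f)A(E)$, and equality holds by \eqref{e1}.
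\end{proof}

%------------------------------------S6
\section{Cylinders and parametrizations}

Theorem \ref{t1.4} follows from a logarithmic version of the
Noether--Fano inequality.

\begin{lemma}\label{l6.1}
Let $n$ be as in Theorem \ref{t1.3}. Let $V$ be a smooth $k$-variety
with a $k$-birational map to $T_n$. Let $\Sigma$ be the sum of the
prime divisors of $V_K$ which are exceptional places. If $H$ is a
prime divisor of $V$ whose geometric components are interior places,
then $K_V+\Sigma+H$ is $\Q$-linearly equivalent to an effective
$\Q$-divisor on $V_K$.
\end{lemma}

\begin{proof}
Let $H_T$ be the divisor of $T_n$ corresponding to $H$. The Picard
group of $T_n$ is killed by $n$, so there are $r\ge1$ and $f\in
k[T_n]$ with $\dv(f)=rH_T$. Write $c=c(f)$. Applying \eqref{e1} to a
geometric component of $H_T$, we get $r\le c$.

On $V_K$ we have
\begin{multline}\label{e3}
\dv(\Omega)+\Sigma+\frac rcH-\frac1c\dv(f)\\
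=\sum_{E\ \mathrm{toric}}\Bigl(-1-\frac{E(f)}c\Bigr)E
+\sum_{E\ \mathrm{exceptional}}\Bigl(A(E)-\frac{E(f)}c\Bigr)E .
\end{multline}
If $E$ is the toric place defined by $v$, then $-E(f)$ is the maximum
of $\langle m,-v\rangle$ over the exponents $m$ of $f$, so
$-E(f)\ge c$. Thus the first sum is effective. The second sum is
effective by Theorem \ref{t1.3}. Finally, add the effective divisor
$(1-r/c)H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}]
On any variety birational to $T_n$, all but finitely many prime
divisors are interior places.

(1) Apply Lemma \ref{l6.1} to $V=\PP^1\times Y$ and $H=\PP^1\times
H_0$, for a suitable prime divisor $H_0$ of $Y$. A general curve
$C=\PP^1\times\{y\}$ meets the resulting effective divisor
non-negatively. Since $K_V\cdot C=-2$ and $H\cdot C=0$, we get
$\Sigma\cdot C\ge2$. The divisor $\Sigma$ is reduced and the
characteristic is zero, so the intersection is transversal.

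(2) Let $\A^1\times Y$ be a cylinder in a toric model. After shrinking
$Y$, we may assume that it is smooth. Over $K$, each prime divisor of
a toric model is an interior or a toric place. So the only possible
exceptional place on $\PP^1\times Y$ is $\{\infty\}\times Y$. This
contradicts (1).

(3) Apply Lemma \ref{l6.1} to $V=\PP^d$ and a general $k$-hyperplane
$H$. We get $-(d+1)+\deg\Sigma+1\ge0$.
\end{proof}

We now compare Theorem \ref{t1.3} with the case settled by Klyachko.

\begin{prop}\label{p6.2}
Let $n=pq$, where $p<q$ are primes. Then \eqref{e1} fails for some
$f\in k[T_n]$ and some place $E$.
\end{prop}

\begin{proof}
Identify $M$ with the group of integral $p\times q$ matrices whose row
sums and column sums vanish. The group $\pi$ permutes the rows and the
columns. Let $(w_{ij})$ be a $p\times q$ matrix of variables. Put
$b=\binom qp$, and let $g$ be the product of the $b$ maximal minors of
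this matrix. Then $g$ is homogeneous of degree $b$ in each row, and of
degree $bp/q$ in each column. Hence
\[
f=g^{2q}\prod_{i,j}w_{ij}^{-2b}
\]
belongs to $\Z[M]^\pi\subset k[T_n]$. All entries of its exponents are
at least $-2b$, so $c(f)\le2b$.

Each maximal minor vanishes to order at least $p-1$ at the matrix with
all entries equal to $1$. The quotient map $\Gm^{pq}\to T_{n,K}$ is
smooth, so it preserves orders of vanishing. Let $E$ be the
exceptional divisor of the blow-up of the identity of $T_{n,K}$. Then
$A(E)=d=(p-1)(q-1)$, and
\[
E(f)\ge2bq(p-1)>2b(p-1)(q-1)\ge c(f)A(E).\qedhere
\]
\end{proof}

\begin{remark}
(1) To prove that $T_n$ is not rational, it would be enough to replace
\eqref{e1} by
\[
E(f)\le c(f)\bigl(A(E)-1\bigr)
\]
for all exceptional places $E$, whenever $\dv(f)$ is a multiple of a
general member of a pencil without fixed components. Indeed, $\Sigma$
could then be dropped from \eqref{e3}, and the proof of Theorem
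\ref{t1.4} (1) would show that $T_n$ is not ruled. We do not know
whether this stronger inequality holds for any $n$. Our argument does
not reach it, because Lemma \ref{l2.3} (2) and Step 2 of the proof of
Theorem \ref{t5.2} both need a threshold less than one.

(2) The torus $T_{30}$ is not covered. Steps 1 and 2 of the proof of
Theorem \ref{t5.2}, and Theorem \ref{t4.2}, apply whenever $6\mid n$.
They show that the smallest lc centre of a counterexample must be a
$k$-point of the torus. For $n=30$ we have not excluded such a point.
\end{remark}

\end{document}
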